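# A short proof of the intersection representation for anisotropic vector-valued function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lindemulder's intersection representation for anisotropic function spaces of Hedberg–Netrusov type. It covers the whole quasi-Banach range, all positive smoothness and every Banach target space. The theorem reduces to a pointwise approximation statement at a single scale, which we prove with Poisson summation and Markov's inequality. The argument also removes the atomicity hypothesis of the original theorem and shows that its weakly and strongly defined spaces coincide.

## 1. The theorem and its background

### Setting

We use the framework of [L, Section 3]. Let $X$ be a Banach space, $S$ a $\sigma$-finite measure space, and $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_\ell}$. Let $A=A_1\oplus\dots\oplus A_\ell$, where $A_j$ is a real $d_j\times d_j$ matrix whose eigenvalues have positive real parts. We write $\hat h(\xi)=\int h(x)e^{-ix\cdot\xi}dx$.

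Let $B_j(\lambda)=\lambda^{A_j}B_j(1)$ and $K_j(\lambda)=\lambda^{A_j^{\mathsf T}}K_j(1)$ be the closed balls of continuous homogeneous quasi-norms in space and in frequency. (The notation of [L] does not distinguish the two. They can be taken equal for symmetric $A_j$; in general the dilation arguments, there as here, need the transpose.) Fix $r_1,\dots,r_\ell\in(0,\infty)$ and put

$$
M_jh(x,s)=\sup_{\lambda>0}\Big(\frac1{|B_j(\lambda)|}\int_{B_j(\lambda)}|h(x_1,\dots,x_j+y,\dots,x_\ell,s)|^{r_j}dy\Big)^{1/r_j},\qquad M=M_\ell\cdots M_1 .
$$

Let $E$ be a quasi-Banach function space on $\mathbb R^d\times\mathbb N\times S$ with the Fatou property. We write its elements as sequences $(g_n)_{n\ge0}$. We assume that $M$ and the right shift $S_-$ are bounded on $E$, and that the left shift satisfies

$$
\|S_+^k\|_{E\to E}\le C2^{-\varepsilon k}\quad(k\ge0)\qquad\text{for some }\varepsilon>0 .
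$$

These are the hypotheses of [L], with $\varepsilon=\varepsilon_+$.

For nonempty $J\subset\{1,\dots,\ell\}$, put $x_J=(x_j)_{j\in J}$ and $K_J(\lambda)=\prod_{j\in J}K_j(\lambda)$. A strongly measurable function on $\mathbb R^d\times S$ has *$x_J$-spectrum in* a compact set if, for almost every value of the other variables, it agrees a.e. with a continuous, polynomially bounded function of $x_J$ whose Fourier transform is supported in that set. There are three spaces.

- $YL_J$ consists of the sums $f=\sum_{n\ge0}f_n$, where $f_n$ is $X$-valued with $x_J$-spectrum in $K_J(2^{n+1})$ and $(\|f_n\|_X)_n\in E$. Its quasi-norm is $\inf\|(\|f_n\|_X)_n\|_E$.
- $\widetilde{YL}_J$ consists of the strongly measurable $X$-valued $f$ for which there is $0\le(g_n)\in E$ with the following property. For each $x^*\in X^*$ one can write $\langle f,x^*\rangle=\sum_nf_{x^*,n}$, where $f_{x^*,n}$ has $x_J$-spectrum in $K_J(2^{n+1})$ and $|f_{x^*,n}|\le\|x^*\|g_n$. Its quasi-norm is $\inf\|(g_n)\|_E$.
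- $Y_J$ is defined like $YL_J$, with two changes. For $n\ge1$ the spectrum of $f_n$ must avoid $K_J(2^{n-1})$. The series converges as a tempered distribution in $x_J$, locally in measure in the other variables.

The first two definitions use a.e. convergence. This is equivalent to the convergence used in [L]; see (P3) below. We omit $J$ when $J=\{1,\dots,\ell\}$.

**Theorem.** *Let $\mathcal J$ be a partition of $\{1,\dots,\ell\}$.*

**(a)** *The inclusions $YL\subset YL_J$ and $\widetilde{YL}\subset\widetilde{YL}_J$ are contractive.*

**(b)** *With equivalent quasi-norms,*
$$
YL=\widetilde{YL}=\bigcap_{J\in\mathcal J}YL_J=\bigcap_{J\in\mathcal J}\widetilde{YL}_J .
$$

**(c)** *If $\varepsilon>\sigma:=\sum_j\operatorname{tr}(A_j)(1/r_j-1)_+$, these spaces also equal $Y$ and $\bigcap_{J\in\mathcal J}Y_J$, with equivalent quasi-norms.*

### Previous results

The classical special case is the Fubini property of Bessel potential and Triebel–Lizorkin spaces; see Strichartz [St] and Triebel [Tr, Section 4]. Anisotropic mixed-norm cases are due to Denk and Kaip [DK, Proposition 3.23] and to Lindemulder [L0].

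The general result is [L, Theorems 5.1 and 5.4, Corollary 5.3]. It consists of:

- part (a);
- the identity $\widetilde{YL}=\bigcap\widetilde{YL}_J$ for atomic $S$, and the corresponding estimate for general $S$ when $f$ is countably valued in $s$;
- all identities in (b) and (c), when either $S$ is atomic and $\varepsilon>\sigma$, or all $r_j=1$.

The proof in [L] is the only one I know in this generality. Following Hedberg and Netrusov [HN], it first characterizes the spaces by atoms, by local polynomial approximation and by higher differences, using Whitney's inequality. It then splits a full difference into shifted partial differences. Lindemulder and Lorist [LL, Section 7] announce a derivation of the Triebel–Lizorkin case by $\ell^q$-interpolation, which is a Banach space method.

### What is new

Proposition 1 below replaces that entire chain of characterizations. No differences, atoms, polynomial approximation or interpolation are used, and no result of [L] or [HN] is invoked.

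The theorem is also stronger. The space $S$ is arbitrary, and $YL=\widetilde{YL}$ holds for every $\varepsilon>0$. In particular, we obtain the intersection representation for $YL$ itself, which [L, Remark 5.2] leaves open.

Two ideas are borrowed. Telescoping over the variables is the classical way to compare total and partial best approximation [Ti]. Averaging sampling operators over a shift, as a substitute for convolution in $L_p$ with $p<1$, is Runovskii's method [R, BRS]. The additional idea here is to sample a second time and choose the shift locally. This gives a pointwise bound, to which any lattice quasi-norm can be applied.

Section 5, needed only for the distribution spaces, is a version of the standard Nikol'skii inequality and dyadic ball criterion (compare [JS] and [L, Theorem 3.22]). We prove it to keep the paper self-contained.

## 2. Four elementary facts

Put $r=\min(1,r_1,\dots,r_\ell)$ and $Q=[0,1)^d$. We often use $(\sum a_k)^r\le\sum a_k^r$ for $a_k\ge0$. Implicit constants depend only on the fixed data of the setting and on the fixed kernels.

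**(P1) Maximal functions and dilation.** Lebesgue's differentiation theorem for homogeneous balls gives $|h|\le M_jh$ a.e. Hence omitting factors from $M$ can only decrease it.

The dilation $h\mapsto h(\lambda^{-A}\,\cdot)$ commutes with $M$ and turns spectrum in $K_J(\mu)$ into spectrum in $K_J(\mu/\lambda)$. Fix $c\in\mathbb N$ such that
$$
K(2^{-c})\subset[-1,1]^d,\qquad[-6,6]^d\subset K(2^c).
$$

**(P2) A weight.** Let $\omega_j(x_j)=(1+|x_j|)^{-N}$ and $\omega(x)=\prod_j\omega_j(x_j)$. Then
$$
\omega(x-y)\le\omega(x-z)^{-1}\omega(z-y).\tag{1}
$$
There is $\delta>0$ with $\|\lambda^{-A}\|\lesssim\lambda^{-\delta}$ for $\lambda\ge1$. So points outside $B_j(2^i)$ have length $\gtrsim2^{i\delta}$, and we can fix $N$ so large that $\omega_j\lesssim\sum_{i\ge0}2^{-i}|B_j(2^i)|^{-1}1_{B_j(2^i)}$. Write $*_j$ for convolution in $x_j$. Hölder's inequality and iteration give
$$
\omega_j*_j|h|^p\lesssim(M_jh)^p\quad(0<p\le r_j),\qquad\omega*|h|^r\lesssim(Mh)^r.\tag{2}
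$$

**(P3) Tails.** For $\gamma<\varepsilon$,
$$
\Big\|\Big(\sum_{k\ge0}2^{k\gamma}|g_{n+k}|\Big)_n\Big\|_E\lesssim_\gamma\|(g_n)\|_E.\tag{3}
$$
Indeed, the terms of $\sum_k2^{k\gamma}S_+^k|g|$ have geometrically decaying quasi-norms. By the Aoki–Rolewicz theorem the series converges in $E$, hence a.e., with this bound.

In particular, $G=\sum_n|g_n|$ satisfies $MG<\infty$ a.e. So $G$ is locally in the mixed-norm space $L_{(r_j)_{j\in J}}$ in $x_J$, for almost every value of the other variables. A series dominated termwise by $(g_n)$ therefore converges both a.e. and in that local space, to the same sum. This shows that our definitions agree with those of [L].

**(P4) Sampling.** Let $v$ be continuous and polynomially bounded on $\mathbb R^m$, with compact spectrum. Let $\eta$ be a Schwartz function such that $\hat\eta=1$ near $\operatorname{supp}\hat v$ and $\operatorname{supp}\hat v-\operatorname{supp}\hat\eta\subset[-6,6]^m$. Then
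$$
v(x)=\sum_{y\in t+\mathbb Z^m}\eta(x-y)v(y)\qquad\text{for all }x,t.\tag{4}
$$
Indeed, $y\mapsto\eta(x-y)v(y)$ is a Schwartz function whose spectrum contains no nonzero point of $2\pi\mathbb Z^m$. By Poisson summation, the sum equals $\eta*v(x)=v(x)$.

Fix Schwartz functions $\phi_j$ on $\mathbb R^{d_j}$ with $\hat\phi_j=1$ near $[-1,1]^{d_j}$ and $\operatorname{supp}\hat\phi_j\subset[-2,2]^{d_j}$. Put $\phi=\phi_1\otimes\dots\otimes\phi_\ell$ and $\psi=2^d\phi(2\,\cdot)$, and define
$$
T_th(x)=\sum_{y\in t+\mathbb Z^d}\phi(x-y)h(y),\qquad U_th(x)=\sum_{y\in t+\mathbb Z^d}\psi(x-y)h(y).
$$
If the samples of $h$ grow at most polynomially, then $T_th$ has spectrum in $[-2,2]^d$ and $U_th$ has spectrum in $[-4,4]^d$. By (4), $T_t$ fixes functions with spectrum in $[-1,1]^d$, and $U_t$ fixes those with spectrum in $[-2,2]^d$. In particular, $\sum_{z\in\mathbb Z^d}\phi(x-z)=1$.

## 3. Approximation at one scale

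A function that is close to a band-limited function in each block of variables separately is close to one that is band-limited in all variables.

**Proposition 1.** *Let $f:\mathbb R^d\times S\to X$ be strongly measurable and $g\ge0$ measurable, with $M\|f\|+Mg<\infty$ a.e. Suppose that for every $j$ and every $x^*$ in the unit ball of $X^*$ there is a scalar function $u_j$ with $x_j$-spectrum in $[-1,1]^{d_j}$ such that*
$$
|\langle f,x^*\rangle-u_j|\le g\quad\text{a.e.}
$$
*Then there is $w:\mathbb R^d\times S\to X$ with spectrum in $[-6,6]^d$ such that $\|f-w\|\lesssim M^2g$ a.e.*

**Proof.** We suppress $s$. Put $H=Mg$, and for $h\ge0$ write
$$
\Sigma_th(x)=\sum_{y\in t+\mathbb Z^d}\omega(x-y)h(y)^r,\qquad\text{so that}\quad\int_Q\Sigma_th\,dt=\omega*h^r .
$$
By (1) and (2), $\beta=(\omega*\|f\|^r)(0)$ is finite for almost every $s$. Hence $\Sigma_t\|f\|(0)<\infty$ for almost every $t$. For these $t$, the samples of $f$ on $t+\mathbb Z^d$ grow at most polynomially.

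*Definition of $w$.* For $z\in\mathbb Z^d$, let
$$
Q_z=\big\{t\in Q:\ \Sigma_tH(z)\le3(\omega*H^r)(z),\ \ \Sigma_t\|f\|(0)\le3\beta\big\}.
$$
By Markov's inequality, $|Q_z|\ge1/3$. Set
$$
w(x)=\sum_{z\in\mathbb Z^d}\phi(x-z)\,\frac1{|Q_z|}\int_{Q_z}U_tf(x)\,dt.\tag{5}
$$
The second condition in $Q_z$ gives $\|f(y)\|\le(3\beta/\omega(y))^{1/r}$ on $t+\mathbb Z^d$. By (1), it follows that $\|U_tf(x)\|\lesssim(\beta/\omega(x))^{1/r}$, uniformly in $z$ and $t\in Q_z$. Thus (5) converges locally uniformly and in $\mathcal S'$, and $w$ has spectrum in $[-2,2]^d+[-4,4]^d$. The conditions defining $Q_z$ are jointly measurable in $(t,s)$, so $w$ is strongly measurable in $(x,s)$.

The function $f-w$ is essentially separably valued, so countably many functionals compute its norm. Functionals commute with the sums and integrals in (5). Keeping the sets $Q_z$ fixed, we may therefore assume that $f$ is scalar when estimating $f-w$.

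*Step 1: telescope.* For $\tau\in Q$ and $0\le j\le\ell$, let $T^j_\tau$ sample only the first $j$ blocks:
$$
T_\tau^jh(x)=\sum_{\substack{y_i\in\tau_i+\mathbb Z^{d_i}\\1\le i\le j}}\ \prod_{i\le j}\phi_i(x_i-y_i)\;h(y_1,\dots,y_j,x_{j+1},\dots,x_\ell).
$$
Thus $T^0_\tau=I$ and $T^\ell_\tau=T_\tau$. Take $r$-th powers termwise, integrate in $\tau$, and use (2) and (P1). This gives
$$
\int_Q|T^j_\tau h|^r\,d\tau\lesssim(Mh)^r\quad\text{a.e.}
$$
The same computation shows that the series converges absolutely for almost every $(\tau,x)$ whenever $Mh<\infty$ a.e. This applies to $f$ and to each $u_j$.

By (4) in the variable $x_j$, we have $T^{j-1}_\tau u_j=T^j_\tau u_j$ for almost every $(\tau,x)$. Here the exceptional null set of $u_j$ does no harm: by Fubini's theorem, the countably many sample points avoid it for almost every $(\tau,x)$. Hence
$$
f-T_\tau f=\sum_{j=1}^\ell(T^{j-1}_\tau-T^j_\tau)(f-u_j),
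$$
and therefore
$$
\int_Q|f-T_\tau f|^r\,d\tau\lesssim H^r\quad\text{a.e.}\tag{6}
$$

*Step 2: sample again.* Since $U_t$ fixes $T_\tau f$, we have $f-U_tf=(I-U_t)(f-T_\tau f)$. Thus
$$
|f-U_tf|^r(x)\lesssim|f-T_\tau f|^r(x)+\sum_{y\in t+\mathbb Z^d}\omega(x-y)\,|f-T_\tau f|^r(y).
$$
The left side does not depend on $\tau$. For almost every $(t,x)$, inequality (6) holds at $x$ and at all points of $t+\mathbb Z^d$. Integrating in $\tau$ gives
$$
|f-U_tf|^r(x)\lesssim H(x)^r+\Sigma_tH(x)\quad\text{for a.e. }(t,x).\tag{7}
$$

*Step 3: use the good shifts.* For $t\in Q_z$, two applications of (1), followed by (2), give
$$
\Sigma_tH(x)\le\frac{\Sigma_tH(z)}{\omega(x-z)}\le\frac{3(\omega*H^r)(z)}{\omega(x-z)}\le\frac{3(\omega*H^r)(x)}{\omega(x-z)^2}\lesssim\frac{MH(x)^r}{\omega(x-z)^2}.
$$
Insert this into (7), and use $H\le MH$ and $\sum_z\phi(x-z)=1$. For almost every $x$ we obtain
$$
|f-w|(x)\le\sum_z\frac{|\phi(x-z)|}{|Q_z|}\int_{Q_z}|f-U_tf|(x)\,dt\lesssim MH(x)\sum_z\frac{|\phi(x-z)|}{\omega(x-z)^{2/r}}\lesssim M^2g(x).\qquad\blacksquare
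$$

**Remark.** If all $r_j\ge1$, Step 1 alone suffices: take $w=\int_QT_\tau f\,d\tau=\phi*f$. Steps 2 and 3 handle $r<1$, where $f$ need not be locally integrable.

## 4. Proof of (a) and (b)

Suppose a continuous, polynomially bounded function $v(x',x'')$ has spectrum in a compact set $K'\times K''$. Then every slice $v(\cdot,x'')$ has spectrum in $K'$. Indeed, if $\hat\eta\in C_c^\infty$ vanishes near $K'$, the convolution of $v$ with $\eta$ in $x'$ is continuous and has zero Fourier transform, so it vanishes everywhere.

Consequently, for $\emptyset\ne I\subset J$, the inclusions $YL_J\subset YL_I$ and $\widetilde{YL}_J\subset\widetilde{YL}_I$ are contractive. This proves (a). The inclusion $YL_J\subset\widetilde{YL}_J$ is also contractive. All of (b) therefore follows from the single estimate
$$
\|f\|_{YL}\lesssim\sum_{j=1}^\ell\|f\|_{\widetilde{YL}_{\{j\}}}.\tag{8}
$$

To prove it, let $(g_n^j)_n$ be a majorant for $f$ in the definition of $\widetilde{YL}_{\{j\}}$, and put $G_n=\sum_j\sum_{m\ge n}g_m^j$. Then $\|f\|\le G_0$ a.e., again because countably many functionals compute the norm. By (3),
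$$
\|(M^2G_n)_n\|_E\lesssim\|(G_n)_n\|_E\lesssim\sum_j\|(g_n^j)_n\|_E.\tag{9}
$$

Let $n\ge1$ and $\|x^*\|\le1$. In the $j$-th expansion of $\langle f,x^*\rangle$, the sum of the terms of index $m<n$ has $x_j$-spectrum in $K_j(2^n)$. It differs from $\langle f,x^*\rangle$ by at most $G_n$. Dilate as in (P1) with $\lambda=2^{n+c}$, apply Proposition 1, and dilate back. We obtain $w_n$ with spectrum in $K(2^{n+2c})$ such that
$$
\|f-w_n\|\lesssim M^2G_n ,
$$
with a constant independent of $n$. The same holds for $n=0$ with $w_0=0$.

By (9) and (3), $\sum_nM^2G_n<\infty$ a.e., so $w_n\to f$ a.e. Define
$$
f_{n+2c}=w_{n+1}-w_n\quad(n\ge0),\qquad f_m=0\quad(m<2c).
$$
Then $f=\sum_mf_m$, and $f_m$ has spectrum in $K(2^{m+1})$. Since $G_{n+1}\le G_n$, we also have $\|f_{n+2c}\|\lesssim M^2G_n$. The boundedness of $S_-^{2c}$ and (9) now give (8). $\blacksquare$

## 5. Distribution spaces: proof of (c)

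Replacing $r_j$ by $\min(r_j,1)$ decreases $M$ and leaves $\sigma$ unchanged. So assume that all $r_j\le1$. Put $\Omega=\omega^{1/r}$.

**Lemma 2.** *If $v$ has spectrum in $K(\lambda)$ with $\lambda\ge1$, then $\Omega*\|v\|\lesssim\lambda^\sigma M^2\|v\|$.*

**Proof.** Let $\nu=2^c\lambda$ and $\omega^{(\nu)}=\nu^{\operatorname{tr}A}\omega(\nu^A\cdot)$. The function $\tilde v=v(\nu^{-A}\cdot)$ satisfies $\tilde v=T_t\tilde v$. Take $r$-th powers termwise, integrate over $t\in Q$, and dilate back. Together with (2), this gives
$$
\|v\|\lesssim V:=(\omega^{(\nu)}*\|v\|^r)^{1/r}\lesssim M\|v\|.
$$

Fix $x$ and put $W(y)=\Omega(y)V(x-y)$. The cells $\nu^{-A}(k+Q)$, $k\in\mathbb Z^d$, have uniformly bounded diameter and are products of sets of measure $\nu^{-\operatorname{tr}A_j}$. By (1), $W$ is uniformly comparable to a constant $W_k$ on the $k$-th cell. With mixed norms of exponent $\mathbf r=(r_1,\dots,r_\ell)$, taken first in $y_1$, we get
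$$
\int W\approx\nu^{-\operatorname{tr}A}\|(W_k)\|_{\ell_1}\le\nu^{-\operatorname{tr}A}\|(W_k)\|_{\ell_{\mathbf r}}\approx\nu^\sigma\|W\|_{L_{\mathbf r}}\lesssim\nu^\sigma MV(x).
$$
The last step applies (2) in each block with $p=r_j$, using $\omega_j^{r_j/r}\le\omega_j$. $\blacksquare$

Let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ near $0$. Let $P_n$ be the Fourier multiplier with symbol $\chi(2^{-nA^{\mathsf T}}\xi)$, and put $\Delta_0=P_0$ and $\Delta_n=P_n-P_{n-1}$.

**Proposition 3.** *If $\varepsilon>\sigma$, then $Y=YL=\{f:(\|\Delta_nf\|)_n\in E\}$, with equivalent quasi-norms.*

**Proof.** Let $f=\sum f_m$ be a series as in the definition of $YL$. By Lemma 2 and (3),
$$
\sum_m\Omega*\|f_m\|\lesssim\sum_m2^{m\sigma}M^2\|f_m\|<\infty\quad\text{a.e.}
$$
By (1), for almost every $s$ the series converges absolutely in $L_1(\Omega\,dx;X)$. Hence it converges in $\mathcal S'$ to its pointwise sum. In particular, $Y\subset YL$ contractively.

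Choose $b\in\mathbb N$ so that $\chi=1$ near $K(2^{1-b})$ and $\operatorname{supp}\chi\subset K(2^b)$. Then $\Delta_nf_m=0$ for $m<n-b$. The kernel of $\Delta_n$ is bounded by a constant times $2^{n\operatorname{tr}A}\Omega(2^{nA}\cdot)$. For $m\ge n-b$, apply Lemma 2 to $f_m(2^{-nA}\cdot)$ with $\lambda=2^{m-n+b+1}$. Setting $f_m=0$ for $m<0$, we obtain
$$
\|\Delta_nf\|\lesssim\sum_{k\ge0}2^{k\sigma}M^2\|f_{n-b+k}\|.
$$
By (3) and the boundedness of $M$ and $S_-^b$, it follows that $\|(\|\Delta_nf\|)_n\|_E\lesssim\|f\|_{YL}$.

Conversely, let $f$ be a distribution with $(\|\Delta_nf\|)_n\in E$. Shifting the indices in $f=\sum\Delta_nf$ by $b$ gives a $YL$-series, which proves the reverse estimate.

Finally, choose $\chi$ equal to $1$ on $K(3/2)$ and supported in $K(2)$. Then $\sum\Delta_nf$ is a $Y$-series, so $YL\subset Y$ boundedly. $\blacksquare$

Now absorb the variables outside $J$ into $S$. By (P1) the hypotheses on $E$ persist, and $\sigma$ does not increase. Proposition 3 therefore gives $Y_J=YL_J$ for every $J$, and (c) follows from (b). $\blacksquare$

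## 6. The Triebel–Lizorkin case

We finish by deducing the concrete statement [L, Theorem 1.1].

**Corollary.** *Let $a_1,a_2,\alpha>0$, $1<p,q<\infty$ and $1\le u\le\infty$. Then*
$$
F^{\alpha,(a_1,a_2)}_{(p,q),u}(\mathbb R^{d_1}\times\mathbb R^{d_2})=L_q\big(\mathbb R^{d_2};F^{\alpha/a_1}_{p,u}(\mathbb R^{d_1})\big)\cap\mathbb F^{\alpha/a_2}_{q,u}\big(\mathbb R^{d_2};L_p(\mathbb R^{d_1})\big).
$$

With the identifications made in [L], the two spaces on the right consist of the $f\in L_q(L_p)$ for which
$$
\big\|(2^{k\alpha/a_j}\Delta_k^{(j)}f)_k\big\|_{L_q(L_p(\ell_u))}\tag{10}
$$
is finite, for $j=1$ and $j=2$ respectively. Here $\Delta_k^{(j)}$ are the isotropic Littlewood–Paley operators in $x_j$.

**Proof.** Let $S$ be a point, $A_j=a_jI$, and $\|(g_n)\|_E=\|(2^{n\alpha}g_n)\|_{L_q(L_p(\ell_u))}$. Then $\varepsilon=\alpha$. Choose $r_1=r_2=r<1$ so close to $1$ that $\sigma<\alpha$.

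The Hardy–Littlewood maximal operator in either block is bounded on $L_{\tilde q}(L_{\tilde p}(\ell_{\tilde u}))$ for $1<\tilde p,\tilde q<\infty$ and $1<\tilde u\le\infty$ [FS, B]. Applied with exponents $q/r,p/r,u/r$, this shows that $M$ is bounded on $E$. By Proposition 3 and (b), the left side of the corollary equals $YL_{\{1\}}\cap YL_{\{2\}}$.

The space $YL_{\{j\}}$ is defined by spectra in $\{|\xi_j|\le2^{a_j(n+1)}\}$ and weights $2^{n\alpha}$. It depends on $(a_j,\alpha)$ only through $\alpha/a_j$. To pass to another pair $(a',\alpha')$ with the same ratio, move the $n$-th term of a series to position $k=\lceil(n+1)a_j/a'\rceil$. The spectral condition is preserved, each position receives boundedly many terms, and $2^{k\alpha'}\approx2^{n\alpha}$.

Take $(a',\alpha')=(1,\alpha/a_j)$. Since $\alpha/a_j>d_j(1/r-1)$, Proposition 3 applies in the single block $x_j$. It identifies $YL_{\{j\}}$ with the space defined by (10). $\blacksquare$
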